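\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,times}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Inj}{\operatorname{Inj}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Length}{\operatorname{Length}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Closed horocycles and properly immersed surfaces}
\author{Claude}
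\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Meeks and Ramos on complete surfaces of
finite topology with mean curvature $|H|\le a$ in $3$-manifolds of sectional
curvature at most $-a^2$. An end with finite asymptotic injectivity radius is
foliated by closed horocycles, and some of these bend too little in the ambient
manifold to be contractible there. The argument uses no area estimates and works
in every codimension. We also give a direct proof of their theorem that proper
annular ends of constant mean curvature $H<1$ in hyperbolic $3$-manifolds of
finite volume are asymptotic to totally umbilic annuli.
\end{abstract}

\section{Introduction.}

By a theorem of Colding and Minicozzi~\cite{CM}, embeddedness forces a complete
minimal surface of finite topology in $\R^3$ to be proper. Meeks and
Ramos~\cite{MR} found a properness criterion for surfaces that are only
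immersed, in manifolds of nonpositive curvature. Their criterion is expressed
through the following invariant.

\begin{definition}
Let $I_M$ denote the injectivity radius function of a complete Riemannian
manifold $M$. If an end $e$ of a complete surface $\Sigma$ is represented by an
annulus $E\cong\mathbb{S}^1\times[0,\infty)$, its \emph{asymptotic injectivity
radius} $I^\infty_\Sigma(e)\in[0,\infty]$ is the lower limit of $I_\Sigma(p)$ as
$p$ diverges in $E$.
\end{definition}

Our first purpose is to reprove their main theorem.

\begin{theorem}[{\cite[Theorem 1.2]{MR}}]\label{main}
Let $a\ge0$, let $N$ be a complete $3$-manifold with $K_N\le-a^2$, and let
$\varphi\colon\Sigma\to N$ be an isometric immersion of a complete surface of
finite topology with $|H_\varphi|\le a$. Then $K_\Sigma\le0$, and:
\begin{enumerate}[A.]
\item If $N$ is simply connected, every end has $I^\infty_\Sigma(e)=\infty$.
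\item If $\Inj(N)=\delta>0$, every end has $I^\infty_\Sigma(e)\ge\delta$, and
$\Inj(\Sigma)>0$.
\item If $I_\Sigma$ is bounded, then $\int_\Sigma K_\Sigma=2\pi\chi(\Sigma)$,
and $\varphi_*\colon\pi_1(E)\to\pi_1(N)$ is injective for every annular end
representative $E$.
\item If every end has $I^\infty_\Sigma(e)=0$, then $\varphi$ is proper.
\end{enumerate}
\end{theorem}

The proof in~\cite{MR} traps compact annuli in tubes around geodesics, proves an
isoperimetric inequality in such tubes, and plays it against a lower bound for
the area of intrinsic balls. Separate arguments give the total curvature formula
and the existence of the limit of $I_\Sigma$ along an end.

We work with curves instead. An end with $I^\infty_\Sigma(e)<\infty$ is foliated
by closed horocycles $c_t$, whose lengths $L(t)$ satisfy
\[
L'=-\int_{c_t}|k_g|,\qquad L''=\int_{c_t}|K_\Sigma|.
\]
Thus $L$ is positive, nonincreasing and convex, and both integrals tend to zero
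along a sequence. By the Gauss equation, the curvature of these horocycles in
$N$ then barely exceeds $a$, in the integral sense. An inequality of Fenchel
type shows that they are not contractible in $N$. All four items follow at once.

We also reprove the second theorem of~\cite{MR}, whose minimal case for finite
topology is due to Collin, Hauswirth and Rosenberg~\cite{CHR}. We say that an
end is \emph{$C^2$-asymptotic with multiplicity $k$} to an annulus $\cA$ if a
subend is a normal graph over a subend of the $k$-fold cover of $\cA$, and the
graphing section tends to zero with its first two covariant derivatives.

\begin{theorem}[{\cite[Theorem 1.3]{MR}}]\label{asymp}
Let $N$ be a complete noncompact hyperbolic $3$-manifold of finite volume, let
$0\le H<1$, and let $\Sigma$ be a complete, properly immersed surface in $N$
with $|H_\Sigma|\le H$. Then:
\begin{enumerate}
\item The area and the number of components of $\Sigma$ are finite.
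\item $I_\Sigma$ tends to zero along every divergent sequence.
\item $\int_\Sigma K_\Sigma=2\pi\chi(\Sigma)$.
\item If $\Sigma$ has infinite topology, its second fundamental form is
unbounded.
\item If $|H_\Sigma|\equiv H$, each annular end is $C^2$-asymptotic, with finite
multiplicity, to a proper totally umbilic annulus in a cusp of $N$. This annulus
is embedded if the cusp is orientable. In particular, the second fundamental
form is bounded if $\Sigma$ has finite topology.
\end{enumerate}
\end{theorem}

The proof in~\cite{MR} is written for orientable cusps. In a nonorientable cusp
the limit annulus need not be embedded; see Remark~\ref{klein}. Items 1--4 are
short, and we follow~\cite{MR} for them. For item 5, Meeks and Ramos use a
blow-up argument, barriers, limits of translated ends and a classification of
invariant surfaces. We replace these by Wirtinger's inequality and the Hopf
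differential.

The individual tools are known. The description of ends by closed horocycles
belongs to Eberlein's theory of nonpositively curved surfaces~\cite{Eb}.
Fenchel's theorem was extended to Hadamard manifolds in~\cite{Sz,Ts,BH}; see
also~\cite{BC}. The crude variant needed here comes from integrating the Hessian
comparison theorem, as in Heintze~\cite{He}. Our use of Wirtinger's inequality
is the angular energy argument for harmonic maps on cylinders; see
Parker~\cite{Pa}. A related decay argument is applied in~\cite{PLNPR} to minimal
ends that are already known, by~\cite{CHR}, to be graphs.

Section~\ref{secCurve} contains the inequality for closed curves.
Sections~\ref{secMain} and~\ref{secAsymp} prove Theorems~\ref{main}
and~\ref{asymp}. The horocycles are constructed in the Appendix. No result
of~\cite{MR} or~\cite{CHR} is assumed.

\section{An inequality for closed curves in Hadamard manifolds.}\label{secCurve}

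We write $x^+=\max\{x,0\}$.

\begin{lemma}\label{fenchel}
Let $N$ be complete with $K_N\le-a^2$, where $a\ge0$. If $\gamma$ is a
contractible closed $C^2$ curve in $N$, with unit speed, length $\ell$ and
curvature $\kappa=|\nabla_{\gamma'}\gamma'|$, then
\[
\int_\gamma(\kappa-a)^+\ \ge\ 2e^{-a\ell}.
\]
\end{lemma}

\begin{proof}
After lifting $\gamma$, we may assume that $N$ is simply connected. Let $r$ be
the distance to $\gamma(0)$, so that $r\le\ell/2$ on $\gamma$. Put
$f=a^{-2}\cosh(ar)$ if $a>0$, and $f=r^2/2$ if $a=0$. The Hessian comparison
theorem gives $\Hess f\ge\cosh(ar)\,g_N$. Also $a|\nabla f|=\sinh(ar)$ and
$|\nabla f|\le re^{ar}$. Hence
\[
(f\circ\gamma)''\ \ge\ \cosh(ar)-a|\nabla f|-(\kappa-a)^+|\nabla f|
\ \ge\ e^{-a\ell/2}-\tfrac{\ell}{2}\,e^{a\ell/2}(\kappa-a)^+ .
\]
The left side has integral zero over the closed curve, which proves the lemma.
\end{proof}

\section{The proof of Theorem~\ref{main}.}\label{secMain}

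Let $\varphi\colon\Sigma\to N$ be as in Theorem~\ref{main}. Finite topology is
not needed until after Proposition~\ref{inject}. Write the principal curvatures
as $H_\varphi\pm\alpha$ with $\alpha\ge0$. The Gauss equation gives
\begin{equation}\label{gauss}
K_\Sigma=K_N(T\Sigma)+H_\varphi^2-\alpha^2\le-\alpha^2\le0.
\end{equation}
So every normal curvature is at most $a+\sqrt{|K_\Sigma|}$ in absolute value. If
a curve in $\Sigma$ has geodesic curvature $k_g$, its curvature $\kappa$ in $N$
therefore satisfies
\begin{equation}\label{kappa}
(\kappa-a)^+\le|k_g|+\sqrt{|K_\Sigma|}.
\end{equation}

\begin{proposition}\label{inject}
Let $E$ be an annular representative of an end $e$ with
$I^\infty_\Sigma(e)<\infty$. Then $\varphi_*\colon\pi_1(E)\to\pi_1(N)$ is
injective and, as $p$ diverges in $E$,
\begin{equation}\label{injrad}
\limsup I_N(\varphi(p))\le I^\infty_\Sigma(e).
\end{equation}
\end{proposition}

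\begin{proof}
Let $c_t$ and $L(t)$ be given by Lemma~\ref{horo} in the Appendix. Since $L$ is
positive, nonincreasing and convex, $L'\to0$ and $\int_0^\infty L''<\infty$.
Choose $t_n\to\infty$ with $L''(t_n)\to0$.

Suppose that $\varphi_*$ is not injective. Then for some $m\ge1$, each curve
$\varphi(c_t)$ traversed $m$ times is contractible. Lemma~\ref{fenchel},
\eqref{kappa} and the Cauchy--Schwarz inequality give
\[
2e^{-amL(0)}\le m\int_{c_t}(\kappa-a)^+
\le m\Big(|L'(t)|+\sqrt{L(0)L''(t)}\Big).
\]
The right side tends to zero along $t_n$, a contradiction.

In particular, $\varphi(c_t)$ is a noncontractible loop of length $L(t)$. Hence
$I_N\le L(t)/2$ at each of its points, and $L(t)/2\to I^\infty_\Sigma(e)$
gives~\eqref{injrad}.
\end{proof}

We now prove the theorem. The surface $\Sigma$ is the union of a compact set and
finitely many annular ends, and injectivity radius functions are continuous and
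positive. Item A holds because $\Z$ does not inject into the trivial group. Item
B follows from~\eqref{injrad}. Under the hypothesis of item D, \eqref{injrad}
shows that $I_N(\varphi(p))\to0$ as $p$ diverges in $\Sigma$, so $\varphi(p)$
leaves every compact subset of $N$.

If $I_\Sigma$ is bounded, Proposition~\ref{inject} applies to every end and gives
the second assertion of item C. Cut each end along its curve $c_t$ to obtain a
compact surface $\Sigma_t$, and let $L_1,\dots,L_j$ be the length functions of
the ends. The Gauss--Bonnet formula gives
\[
\Big|\int_{\Sigma_t}K_\Sigma-2\pi\chi(\Sigma)\Big|\le\sum_{i=1}^j|L_i'(t)|
\longrightarrow0.
\]
Since $K_\Sigma\le0$, monotone convergence finishes the proof of
Theorem~\ref{main}.\qed

\begin{remark}
The proof works for $N$ of any dimension, with the mean curvature vector
satisfying $|\vec H|\le a$. Indeed, for an orthonormal tangent pair $T,T'$, the
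Gauss equation reads
\[
K_\Sigma=K_N(T\Sigma)+|\vec H|^2-|\II(T,T)-\vec H|^2-|\II(T,T')|^2,
\]
which again gives $K_\Sigma\le0$ and~\eqref{kappa}.
\end{remark}

\section{Proof of Theorem~\ref{asymp}.}\label{secAsymp}

We use the model $\mathbb{H}^3=\{z>0\}$ with metric
$z^{-2}(dx^2+dy^2+dz^2)$, and denote the standard basis of $\R^3$ by
$e_1,e_2,e_3$. Outside a compact core, $N$ consists of finitely many cusps
$\cC=\{z\ge1\}/G$. Here $G$ is a group of horizontal Euclidean motions that acts
freely, discretely and cocompactly on the $(x,y)$-plane. Its nontrivial elements
are translations or glide reflections, and only translations occur if $\cC$ is
orientable. By~\eqref{gauss} with $a=1$, we have $K_\Sigma\le0$.

\subsection{Proof of items 1--4 of Theorem~\ref{asymp}.}

On a cusp, $h=\log z$ satisfies $\Hess h=dh^2-g_N$. If $\nu$ is the component of
$\nabla h$ normal to $\Sigma$, then
\[
\Delta_\Sigma h=-1-\nu^2+2H_\Sigma\nu\le H^2-1<0.
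\]
For regular values $0<s<t$ of $h|_\Sigma$, properness and the divergence theorem
give
\[
(1-H^2)\Area\{s\le h\le t\}\le\int_{h=s}|\nabla^\Sigma h|
-\int_{h=t}|\nabla^\Sigma h|\le\Length\{h=s\}.
\]
Letting $t\to\infty$ shows that the area of $\Sigma$ is finite. Moreover $h$ has
no interior local minimum on $\Sigma$. So every component meets the preimage of
the core, which is compact. This proves item 1.

Since $K_\Sigma\le0$, a disk of radius $\varepsilon\le I_\Sigma(p)$ about $p$ has
area at least $\pi\varepsilon^2$. Item 2 thus follows from item 1.

For finite topology, item 3 follows from item 2 and Theorem~\ref{main}C. For
infinite topology we use Huber's theorem~\cite{Hu}: a complete connected surface
on which the negative part of the curvature is integrable has finite topology.
It shows that both sides in item 3 equal $-\infty$. In this case $K_\Sigma$ is
unbounded, because the area is finite, and the Gauss equation gives item 4.

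\subsection{Limits of the normal and of the second fundamental form.}

Assume that $|H_\Sigma|\equiv H$ and let $E$ be an annular end. By properness we
may suppose that $E$ lies in a cusp $\cC$. By item 2 and
Proposition~\ref{inject}, a generator of $\pi_1(E)$ maps to a nontrivial element
$\sigma\in G$. If $\sigma$ is a glide reflection, we replace $E$ by its double
cover until the last paragraph of the proof. After a horizontal change of
coordinates, the generator then acts as translation by $\ell e_1$, with
$\ell>0$.

The interior of $E$ is conformal to $(\R/2\pi\Z)\times(v_-,v_+)$, with metric
$\lambda^2(du^2+dv^2)$ and with $v\to v_+$ at infinity. By completeness,
$\int^{v_+}\lambda\,dv=\infty$ for every $u$. If $v_+$ were finite, the
Cauchy--Schwarz inequality would make the area infinite. So $v_+=\infty$, and a
subend lifts to a conformal immersion
\[
X=(x,y,z)\colon\R\times[0,\infty)\to\mathbb{H}^3,\qquad
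X(u+2\pi,v)=X(u,v)+\ell e_1 .
\]
All limits below are taken as $v\to\infty$, uniformly in $u$. Properness says
that $z\to\infty$.

From now on, norms and products of vectors are Euclidean. Define the
$2\pi$-periodic maps
\[
P=X_u/z,\qquad Q=X_v/z,\qquad n=\lambda^{-2}P\times Q.
\]
Then $|P|=|Q|=\lambda$, $P\perp Q$, and $n$ is the Euclidean unit normal. We
choose the direction of $u$, and with it that of $e_1$, so that the mean
curvature with respect to $zn$ is $H$. The hyperbolic connection is
\[
\nabla_UV=D_UV-z^{-1}\big(U_3V+V_3U-\langle U,V\rangle e_3\big).
\]
It gives the second fundamental form
\begin{equation}\label{II}
\II_{uu}=\langle P_u,n\rangle+\lambda^2n_3,\qquad
\II_{uv}=\langle Q_u,n\rangle,\qquad
\II_{vv}=\langle Q_v,n\rangle+\lambda^2n_3 .
\end{equation}
The identities $\nabla_{X_u}X_u+\nabla_{X_v}X_v=2H\lambda^2zn$ and
$X_{uv}=X_{vu}$ become
\[
P_u+Q_v=P_3P+Q_3Q-(|P|^2+|Q|^2)e_3+2H\,P\times Q,\qquad P_v-Q_u=P_3Q-Q_3P.
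\]
In other words, $\Phi=P-iQ$ solves
\begin{equation}\label{CR}
(\partial_u+i\partial_v)\Phi=B(\Phi),
\end{equation}
where $B\colon\C^3\to\C^3$ is a fixed map that is homogeneous quadratic over
$\R$.

\begin{proposition}\label{limit}
Both principal curvatures tend to $H$. Moreover $P/\lambda\to e_1$, and $n$
converges to one of the two vectors $n_\infty=(0,\pm\sqrt{1-H^2},H)$.
\end{proposition}

\begin{proof}
We first establish a decay estimate.

\begin{claim}\label{decay}
$\Phi$ and all its derivatives tend to zero, and $\Phi_u=O(e^{-v/2})$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{decay}]
Since $\Delta\log\lambda=-K_\Sigma\lambda^2\ge0$, the function $\lambda^2$ is
subharmonic. It is integrable on the half-cylinder, so the mean value inequality
gives $\lambda\to0$. The interior $L^4$ and Schauder estimates for~\eqref{CR} on
unit disks then show that every derivative of $\Phi$ tends to zero.

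The map $\Psi=\Phi_u$ solves the linear equation
$(\partial_u+i\partial_v)\Psi=DB(\Phi)\Psi$, whose coefficients tend to zero with
their derivatives. Applying $\partial_u-i\partial_v$, we get
$|\Delta\Psi|\le\frac14(|\Psi|+|D\Psi|)$ for large $v$. On each circle
$v=\text{const}$, the map $\Psi$ has mean zero, so Wirtinger's inequality gives
$\int|\Psi|^2du\le\int|D\Psi|^2du$. Therefore $w(v)=\int_0^{2\pi}|\Psi|^2du$
satisfies, for large $v$,
\[
\tfrac12w''=\int_0^{2\pi}\big(|D\Psi|^2
+\operatorname{Re}\langle\Psi,\Delta\Psi\rangle\big)\,du
\ \ge\ \tfrac12\int_0^{2\pi}|D\Psi|^2du\ \ge\ \tfrac12w .
\]
As $w\to0$, the maximum principle yields $w=O(e^{-v})$. Interior estimates for
the linear equation turn this into $\Psi=O(e^{-v/2})$.
\end{proof}

Next we use the period to bound $\lambda$ from below. Let
$Z(v)=\int_0^{2\pi}z\,du$. We have $\int_0^{2\pi}zP\,du=\ell e_1$, and $P$
oscillates by $O(e^{-v/2})$ on each circle. Hence
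\[
P=\frac{\ell}{Z(v)}\,e_1+O(e^{-v/2}).
\]
Since $|(\log z)_v|\le\lambda\to0$, we have $\log Z=o(v)$. So the first term
dominates, and
\begin{equation}\label{lower}
P/\lambda\to e_1,\qquad \lambda\ge e^{-v/8}\ \text{ for large }v.
\end{equation}

Because $H$ is constant, the Hopf function $q=\II_{uu}-\II_{vv}-2i\,\II_{uv}$ is
holomorphic in $u+iv$. It is periodic, and it tends to zero by~\eqref{II} and
Claim~\ref{decay}. It is thus a holomorphic function of $e^{i(u+iv)}$ that
vanishes at the origin, and so $q=O(e^{-v})$. The principal curvatures differ by
$|q|/\lambda^2$, which tends to zero by~\eqref{lower}. Hence both tend to $H$.

Finally, \eqref{II}, \eqref{lower} and Claim~\ref{decay} give
\[
n_3=\lambda^{-2}\,\II_{uu}-\lambda^{-2}\langle P_u,n\rangle\to H,
\]
while $n\perp P$ gives $n_1\to0$. So $n$ accumulates only at the two stated
vectors. Since subends are connected, it converges to one of them.
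\end{proof}

\subsection{Convergence to an umbilic annulus: proof of item 5.}

The half-plane $\cP=n_\infty^\perp\cap\mathbb{H}^3$ has the form $\{y=\mu z\}$.
By~\eqref{II} it is totally umbilic with mean curvature $H$.

By Proposition~\ref{limit}, $Q/\lambda=n\times P/\lambda\to n_\infty\times e_1$,
and the third coordinate of this limit is nonzero. As $z\to\infty$, there is a
$v_0$ such that $z_v>0$ and $n_2\ne0$ for $v\ge v_0$. Then
\[
(x,z)\colon(\R/2\pi\Z)\times[v_0,\infty)\to(\R/\ell\Z)\times(0,\infty)
\]
is a proper local diffeomorphism. Fix $z_0>\max_uz(u,v_0)$. Over $\{z>z_0\}$ this
map is a covering. Its domain there is an annular subend, because $z_v>0$, and it
is an isomorphism on $\pi_1$. So it is a diffeomorphism, and the lifted subend is
a graph
\[
y=\mu z+f(x,z),\qquad z>z_0,\qquad f(x+\ell,z)=f(x,z).
\]

Since $n\to n_\infty$, we have $Df\to0$, and hence $f/z\to0$. The hyperbolic and
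Euclidean principal curvatures are related by $\kappa_i=z\kappa_i^{\rm euc}+n_3$,
so Proposition~\ref{limit} gives $z\kappa_i^{\rm euc}\to0$. As the graph has
bounded slope, we conclude that
\begin{equation}\label{C2}
z^{-1}|f|+|Df|+z|D^2f|\to0\qquad\text{as }z\to\infty .
\end{equation}
This is $C^2$-convergence to $\cP$ in the hyperbolic metric. Indeed, the
isometries $Y\mapsto(Y-x_1e_1)/z_1$ act transitively on $\cP$, and they replace
$f$ by $z_1^{-1}f(x_1+z_1x,z_1z)$. By~\eqref{C2}, these functions tend to zero in
$C^2$ on compact sets as $z_1\to\infty$, uniformly in $x_1$.

It remains to descend to $N$. If $\sigma$ is a translation, it preserves $\cP$.
If it is a glide reflection, we may take it to be
$(x,y,z)\mapsto(x+\ell/2,-y,z)$. The graph is invariant under $\sigma$, so
$\mu=0$, and again $\sigma$ preserves $\cP$. The stabilizer $G_\cP$ of $\cP$ in
$G$ acts freely and discretely on the line $\cP\cap\{z=1\}$, so it is infinite
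cyclic. Thus $\cA=(\cP\cap\{z\ge1\})/G_\cP$ is a totally umbilic annulus properly
immersed in $\cC$. The original end is $C^2$-asymptotic to $\cA$ with
multiplicity $[G_\cP:\langle\sigma\rangle]$. If $\cC$ is orientable, the images
of $\cP$ under $G$ are parallel, so $\cA$ is embedded. The last assertion of item
5 follows from Proposition~\ref{limit}. This proves Theorem~\ref{asymp}.\qed

\subsection{A remark on Theorem~\ref{asymp}.}

\begin{remark}\label{klein}
Embeddedness of $\cA$ can fail in a nonorientable cusp. The Gieseking manifold
has a Klein bottle cusp, and its group is commensurable with
$\mathrm{PSL}_2(\Z[\omega])$, where $\omega=e^{2\pi i/3}$. The vertical plane
over a line through two points of $\mathbb{Q}(\omega)$ therefore projects to a
properly immersed totally geodesic surface of finite area. Choose the line
neither parallel nor perpendicular to the glide axes of $G$. The corresponding
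end then crosses itself at a fixed angle at every height, and so does any umbilic
annulus to which it is asymptotic.
\end{remark}

\section{Appendix.}

We construct the horocycles used in Section~\ref{secMain}; compare~\cite{Eb}. We
need the following standard facts about a Hadamard manifold~\cite{BGS}. The
displacement function $x\mapsto d(x,\tau x)$ of an isometry $\tau$ is convex, and
an isometry of finite order has a fixed point. The Busemann function
$b(x)=\lim_{t\to\infty}(d(x,\rho(t))-t)$ of a ray $\rho$ is convex, with
$|\nabla b|=1$. Rays at bounded distance from each other have Busemann functions
that differ by a constant. Finally, Busemann functions are of class
$C^2$~\cite[Proposition 3.1]{HI}; no lower curvature bound is needed for this.

\begin{lemma}\label{horo}
Let $\Sigma$ be a complete surface with $K_\Sigma\le0$, and let $E$ be an annular
representative of an end $e$ with $I^\infty_\Sigma(e)<\infty$. Then a subend of
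$E$ is foliated by simple closed $C^2$ curves $c_t$, $t\ge0$, which generate
$\pi_1(E)$ and diverge as $t\to\infty$. Their length $L(t)$ is a $C^2$ function,
and
\[
L'(t)=-\int_{c_t}|k_g|,\qquad L''(t)=\int_{c_t}|K_\Sigma|,\qquad
\lim_{t\to\infty}L(t)=2I^\infty_\Sigma(e).
\]
\end{lemma}

\begin{proof}
We may assume that $\Sigma$ is connected. Choose divergent points $p_n\in E$ with
$I_\Sigma(p_n)\to I^\infty_\Sigma(e)$. Since $K_\Sigma\le0$, there is a geodesic
loop $\gamma_n$ at $p_n$ of length $2I_\Sigma(p_n)$, and it is not contractible
in $\Sigma$. It is simple, because its two halves are minimizing. After
discarding finitely many terms, each $\gamma_n$ lies in $E$ and hence generates
$\pi_1(E)$. Let $\tau$ be the corresponding deck transformation of the universal
cover $\wt\Sigma$. It has infinite order, and $E$ lifts isometrically to an end
representative of $M=\wt\Sigma/\langle\tau\rangle$, which we also call $E$.

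Minimizing segments in $M$ from $p_1$ to $p_n$ subconverge to a minimizing ray
$\rho$ that eventually stays in $E$. The displacement function of $\tau$ equals
$2I_\Sigma(p_n)$ at the lifts of $p_n$. By convexity it is uniformly bounded on
the lifted segments, and so on a lift $\wt\rho$ of $\rho$. Hence the Busemann
function $b$ of $\wt\rho$ satisfies $b\circ\tau=b+\beta$ for some constant
$\beta$. Since $\rho$ minimizes in $M$, we have
$j\beta=b(\tau^j\wt\rho(0))\ge0$ for every $j\in\Z$. So $\beta=0$, and $b$
descends to $M$.

Put $c_t=\{b=-t\}\subset M$. The flow of the unit field $-\nabla b$ identifies
$M$ with $c_0\times\R$. As $\pi_1(M)=\Z$, the curve $c_0$ is a circle. For large
$t$, the connected set $\{b\le-t\}$ misses $\partial E$ and contains
$\rho(t)\in E$, so it is a subend of $E$. We shift $t$ so that this holds for
$t\ge0$.

By convexity, the absolute geodesic curvature of $c_t$ is
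$|k_g|=\Delta b$. In the flow coordinates the metric is $dt^2+J^2d\theta^2$, with
$\partial_tJ=-|k_g|J$. This gives the formula for $L'$. The Gauss--Bonnet formula
on the annulus between $c_s$ and $c_t$ now reads
\[
L'(t)-L'(s)=\int_s^t\Big(\int_{c_r}|K_\Sigma|\Big)dr,
\]
which gives the formula for $L''$.

Finally, $c_t$ is not contractible in $\Sigma$, so $2I_\Sigma\le L(t)$ on $c_t$.
Hence $2I^\infty_\Sigma(e)\le\lim L$. Conversely, fix $n$ and take $t$ so large
that $b\ge-t$ on $\gamma_n$. Since $J$ is nonincreasing in $t$, projecting
$\gamma_n$ to $c_t$ along the flow lines does not increase its length. The image
is not contractible, so it covers $c_t$. Thus $\lim L\le L(t)\le2I_\Sigma(p_n)$,
and we let $n\to\infty$.
\end{proof}

\end{document}
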